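\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hardy}{\mathbb H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Filtering with fractional noises: exact constants and rates]
{The Kalman-Bucy problem with fractional noises: exact constants and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

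\begin{abstract}
When the Kalman-Bucy model is driven by two independent fractional Brownian motions, the filtering error is known to have a large time limit and to decay as a power of the observation noise intensity. We compute the constant in this power law in closed form for every pair of Hurst exponents. We also find the second order term in both regimes, for all values of the parameters, and locate its phase transitions. The first order results extend far beyond the fractional model. The large time limit exists for any stabilizable and detectable system whose noises have stationary increments and a nondegenerate spectral density, and the small noise constant depends only on the high frequency tails of the spectra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The filtering problem}
Consider the state and observation processes
\begin{equation}\label{model}
X_t=\beta\int_0^tX_r\,dr+W_t,\qquad Y_t=\mu\int_0^tX_r\,dr+\sqrt\eps\,V_t,
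\end{equation}
where $\beta\in\Real$, $\mu\ne0$, $\eps>0$, and $W$ and $V$ are independent Gaussian noises. The best attainable accuracy of estimating the current state is
\[
P_T\Big(\beta,\frac\mu{\sqrt\eps}\Big)=\E\big(X_T-\E(X_T\,|\,Y_t,\,t\le T)\big)^2 .
\]
For Brownian noises $P_T$ solves a Riccati equation \cite{KB}. It reaches its steady state exponentially fast, and it expands in powers of $\sqrt\eps$ as $\eps\to0$.

\subsection{Fractional noises}
No such equation is available when $W$ and $V$ are fractional Brownian motions (fBm) with Hurst exponents $H_1,H_2\in(0,1)$. The main theorem of Afterman, Chigansky, Kleptsyna and Marushkevych \cite{ACKM} states that $P_\infty=\lim_{T\to\infty}P_T$ still exists and that, for each $T>0$,
\begin{equation}\label{known}
\lim_{\eps\to0}\eps^{-\nu}P_T\Big(\beta,\frac\mu{\sqrt\eps}\Big)=P_\infty(0,\mu),\qquad \nu=\frac{H_1}{1+H_1-H_2}.
\end{equation}
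The limits are evaluated there on three segments of the parameter square: $H_1=H_2$, $H_1=\frac12$ and $H_2=\frac12$. This leaves several questions.
\begin{enumerate}
\item How fast does $P_T$ approach $P_\infty$, and from which side?
\item What is the constant in \eqref{known} for a general pair $(H_1,H_2)$?
\item At which order in $\eps$ do $T$ and $\beta$ enter the error?
\item Does any of this require the noises to be exactly fractional, or the system to be scalar?
\end{enumerate}
This paper answers these four questions.

\section{The main results}

Set $d_j=\frac12-H_j$, $h=1+H_1-H_2$ and $\kappa_j=\Gamma(2H_j+1)\sin(\pi H_j)$, so that the two noises have spectral densities $\kappa_j|\omega|^{2d_j}$. Let $Q_T(\beta)$ be the filtering error in the normalized model, in which $\mu=\eps=1$ and the densities are $|\omega|^{2d_j}$. A change of time scale gives
\begin{equation}\label{scaling}
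P_T\Big(\beta,\frac\mu{\sqrt\eps}\Big)=\kappa_1\tau^{-2H_1}Q_{\tau T}(\beta/\tau),\qquad
\tau=\Big(\frac{\kappa_1\mu^2}{\kappa_2\eps}\Big)^{1/(2h)} .
\end{equation}

\subsection{Large time asymptotics}
By \eqref{scaling} it suffices to consider $Q_T$. Let $L(\omega)=\omega^2+\beta^2+|\omega|^{2-2h}$ and define, for $\Re s>0$,
\begin{equation}\label{phi}
\phi(s)=\exp\Big(\frac1\pi\int_0^\infty\frac{s\log L(\omega)}{s^2+\omega^2}\,d\omega\Big),\quad
m(s)=\frac{s-\beta}{\phi(s)},\quad w(s)=1-m(s).
\end{equation}
These functions extend continuously to the imaginary axis away from the origin. Let $H_+$ and $H_-$ be the larger and the smaller Hurst exponent, and put $\delta=2(H_+-H_-)$. Two cases have to be distinguished:
\[
\begin{array}{llll}
\text{(A)}&\beta=0\ \text{ or }\ H_1=H_2;& d:=d_1,&\theta:=d_2+h,\\[2pt]
\text{(B)}&\beta\ne0\ \text{ and }\ H_1\ne H_2;\quad& d:=\frac12-H_+,\quad&\theta:=d+\delta .
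\end{array}
\]
In both cases $\theta>-\frac12$. When $\theta>0$, let $F_0=1$ if $d_2=0$, and otherwise
\begin{equation}\label{F0}
F_0=\frac{\sin\pi d_2}\pi\int_0^\infty t^{d_2-1}\big(m_*-m(t)\big)dt,\qquad
m_*=\begin{cases}1,&d_2>0,\\ m(0+),&d_2<0.\end{cases}
\end{equation}

\begin{thm}\label{thm:T}
For all $H_1,H_2\in(0,1)$ and $\beta\in\Real$, the error $Q_T(\beta)$ converges as $T\to\infty$ to
\begin{equation}\label{Qinf}
Q_\infty(\beta)=\frac2\pi\int_0^\infty\!\omega^{2d_2}\Re w(i\omega)\,d\omega
-\frac{\sin^2\pi d_2}{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{(tr)^{d_2}w(t)w(r)}{t+r}\,dt\,dr .
\end{equation}
In case \textup{(A)},
\[
Q_T(\beta)-Q_\infty(\beta)=
\begin{cases}
d^2F_0^2\,T^{-1}-B(\beta)T^{4H_2-4}+o(T^{-1}),&H_2\le\frac34,\ H_1\ne\frac12,\\[2pt]
-B(\beta)T^{4H_2-4}+o(T^{4H_2-4}),&\text{otherwise},
\end{cases}
\]
where
\[
B(\beta)=\Big(\frac{H_2(2H_2-1)}{\kappa_2(1+\beta^2)}\Big)^2\frac1{Q_\infty(-\beta)} .
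\]
In case \textup{(B)},
\[
Q_T(\beta)-Q_\infty(\beta)\sim
\begin{dcases}
\frac{d^2F_0^2}T,&\theta>0,\ dF_0\ne0,\\
\Big(\frac{d\chi\cos\pi H_-}\pi\Big)^2\frac{\log^2T}T,&\theta=0,\\
\Big(\frac{\chi\,\Gamma(2-2H_-)\cos\pi H_-}{\Gamma(-\delta)\Gamma(1+\theta)\sin\pi\theta}\Big)^2\frac{T^{-1-2\theta}}{1+2\theta},&\text{otherwise},
\end{dcases}
\]
and each of these constants is finite and positive. Here $\chi=\beta^{-2}$ if $H_1<H_2$, $\chi=|\beta|$ if $H_2<H_1\ne\frac12$, and $\chi=|\beta|\big(|\beta|^{d_2}\phi(|\beta|)\big)^{\sign\beta}$ if $H_2<H_1=\frac12$. The constant $F_0$ can vanish only if $\beta>0$ and $\frac12<H_2<H_1$.
\end{thm}

\begin{rem}
Thus the convergence is polynomial, even for a stable state equation, and it can be slower than any prescribed power of $T$. In case (B) the error eventually exceeds its limit, which never happens for the Riccati equation started at zero.
\end{rem}

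\subsection{Small noise asymptotics}
Define
\begin{equation}\label{K}
K=\exp\Big(-\int_0^\infty\frac{\sinh(d_1t)\sinh(d_2t)}{t\,\sinh t\,\cosh(ht)}\,dt\Big).
\end{equation}

\begin{thm}\label{thm:eps}
For all $H_1,H_2\in(0,1)$ the constant in \eqref{known} equals
\begin{equation}\label{const}
P_\infty(0,\mu)=\kappa_1^{1-\nu}\Big(\frac{\kappa_2}{\mu^2}\Big)^\nu\frac{K^2}{\sin\pi\nu}.
\end{equation}
Moreover, for any $T>0$ and $\beta\in\Real$, as $\eps\to0$,
\[
P_T\Big(\beta,\frac\mu{\sqrt\eps}\Big)=\kappa_1\tau^{-2H_1}\Big(\frac{K^2}{\sin\pi\nu}+\mathcal R\Big),
\]
where
\[
\mathcal R=
\begin{dcases}
\frac{K^2}{\cos^2\frac{\pi d_2}{2h}}\Big(\beta+\frac{d_1^2}T\Big)\frac1\tau-B(0)(\tau T)^{4H_2-4}+o(\tau^{-1}),&H_2\le\tfrac34,\\
-B(0)(\tau T)^{4H_2-4}+o(\tau^{4H_2-4}),&H_2>\tfrac34,
\end{dcases}
\]
and $B(0)=\big(H_2(2H_2-1)/(\kappa_2K)\big)^2\sin\pi\nu$.
\end{thm}

\begin{rem}
a) If either exponent equals $\frac12$, then $K=1$. If $H_1=H_2=H$, then $K^2=\frac12(1+\sin\pi H)$. So \eqref{const} contains the three formulas of \cite{ACKM}.

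b) For $H_2<\frac34$ the term with $B(0)$ is absorbed by the remainder, and $\beta$ and $T$ enter through $\beta+(H_1-\frac12)^2/T$. For $H_2>\frac34$ the drift is invisible even at the second order.

c) The coefficient of $\tau^{-1}$ vanishes for one value of $\beta$. Likewise, the two terms in case (A) of Theorem \ref{thm:T} may cancel when $H_2=\frac34$. The expansions remain valid at such points, but we do not identify the next term.
\end{rem}

\subsection{General noises}
Consider now the multidimensional system
\begin{equation}\label{multi}
X_t=X_0+\int_0^t\sA X_r\,dr+\sB W_t,\qquad Y_t=\int_0^t\sC X_r\,dr+V_t .
\end{equation}
Here $(W,V)$ is a centred Gaussian process, started at zero, with stationary increments and spectral density matrix $f$, where $\int\operatorname{tr}f(\omega)/(1+\omega^2)\,d\omega<\infty$. The processes $W$ and $V$ may be correlated. The vector $X_0$ is centred Gaussian and independent of them.

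\begin{thm}\label{thm:gen}
\textup{1.} Let $(\sA,\sB)$ be stabilizable, let $(\sA,\sC)$ be detectable, and let $f$ be positive definite on a set of positive measure. Then the filtering error covariance matrix in \eqref{multi} has a finite limit as $T\to\infty$, which does not depend on the law of $X_0$.

\textup{2.} In the scalar model \eqref{model}, let $W$ and $V$ be independent, with spectral densities $f_W(\omega)\sim\kappa_1|\omega|^{2d_1}$ and $f_V(\omega)\sim\kappa_2|\omega|^{2d_2}$ as $|\omega|\to\infty$, where $\kappa_1,\kappa_2$ are any positive constants. Then for all $T>0$ and $\beta\in\Real$, $\eps^{-\nu}P_T$ converges as $\eps\to0$ to the right hand side of \eqref{const}.
\end{thm}

\begin{rem}
Stationarity of increments alone is not enough in part 1. Take $\beta=0$, $\mu=\eps=1$, $W_t=\xi_1(\cos t-1)+\xi_2\sin t$ and $\dot V_t=\xi_3\cos t+\xi_4\sin t$, with independent standard normal $\xi_j$. Then $P_T=\frac12\sin^2T$.
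\end{rem}

\section{Related literature}

\subsection{Filtering with fractional noises}
Kleptsyna and Le Breton \cite{KLB} found $P_\infty$ for $H_1=H_2>\frac12$. For white observation noise, error formulas also follow from eigenvalue asymptotics \cite{CK18}. The closest work is \cite{ACKM}, which reduces the filtering equation to a Hilbert boundary value problem; see also the survey \cite{CK24}. To our knowledge, neither the rate in $T$ nor the second term in $\eps$ has been determined before.

\subsection{Wiener and Kalman filters}
Spectral factorization solves the stationary problem \cite{Wiener}. For a recent computational treatment with power law spectra see \cite{KMS}. For white noises, part 1 of Theorem \ref{thm:gen} is the classical convergence theorem for the Riccati equation \cite{KS}.

\subsection{Prediction from a finite past}
A power singularity of the spectral density slows the convergence of the finite prediction error to order $1/n$ \cite{IS}. The precise law $d^2/n$ was proved by Inoue for several classes of sequences, see \cite{In}, and by Chigansky and Kleptsyna for fractional Gaussian noise \cite{CK25}. The term $d^2F_0^2/T$ above is its counterpart in filtering.

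\subsection{Stable processes}
For $\beta=0$ and $h\le1$, the function $m(1/s)$ is the Wiener-Hopf factor of a symmetric $2h$-stable process. Kuznetsov \cite{Ku} computed the associated Mellin transform from a difference equation, in terms of double gamma functions; see also \cite{KK}. Lemma \ref{lem:M} is a version of his result. We prove it because we need it for all $h<2$. The integral evaluated in Section \ref{sec:lead} is of the type known as a hyperbolic beta integral.

\subsection{Contribution of this paper}
We do not solve the filtering equation on a finite interval. Instead we use the duality between filtering and control \cite{KB} to write the finite horizon correction as a distance in a Hilbert space, and compute this distance in a scaling limit. Stable and unstable systems are treated together, and the results of \cite{ACKM} are not used.

\section{Preliminaries}

\subsection{Notations and tools}
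Functions given on an interval are extended by zero. We write $\widehat v(s)=\int e^{-st}v(t)dt$, and $s=i\omega$ on the imaginary axis. Set
\[
\|g\|^2=\frac1{2\pi}\int_\Real|g(i\omega)|^2d\omega,\qquad \|v\|_{(d)}=\big\||\omega|^d\,\widehat v\big\|,\quad |d|<\tfrac12 .
\]
A noise $Z$ has spectral density $f$ if the variance of $\int v(T-t)^\top dZ_t$ is $\frac1{2\pi}\int\widehat v^{\,*}f\,\widehat v\,d\omega$. The Hardy spaces of the right and left half-planes are denoted by $\Hardy^2_\pm$. A function of the Smirnov class belongs to $\Hardy^p$ as soon as its boundary values are in $L^p$ \cite[Ch.~II]{Ga}. Four more standard facts will be used.

\smallskip
(T1) If $v$ is supported in $[0,T]$, then $|\widehat v(s)|\le C_aT^{1/2+d}\|v\|_{(d)}$ for complex $|s|\le a/T$. To see this, pair $v$ with $e^{-st}$ multiplied by a smooth cutoff at scale $T$.

\smallskip
(T2) The operator
\[
\mathcal Kv(t)=-\frac{t^d}{\Gamma(1-d)}\int_t^\infty(r-t)^{-d}\big(r^{-d}v(r)\big)'dr,\qquad v\in C_c^\infty(0,\infty),
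\]
satisfies $\|\mathcal Kv\|_{L^2(\Real_+)}=\|v\|_{(d)}$ and maps $C_c^\infty(0,1)$ onto a dense subspace of $L^2(0,1)$. This is the Molchan-Golosov canonical representation of the fBm with exponent $\frac12-d$; see \cite{NVV,PT}.

\smallskip
(T3) (Watson's lemma.) Let $\widehat v$ be holomorphic in the sectors $|\arg s\mp\frac\pi2|\le\frac\pi{12}$ and bounded at infinity. Suppose it equals a polynomial plus $O(|s|^q)$ as $s\to0$, with $q>-1$. Rotating the inversion contour gives $v^{(j)}(t)=O(|t|^{-1-q-j})$ as $|t|\to\infty$. If the remainder is $(c+o(1))s^q\log^\iota s$ with $\iota\in\{0,1\}$, then as $t\to+\infty$
\[
v^{(j)}(t)=\frac{c\,(-\log t)^\iota}{\Gamma(-q)}\big(t^{-1-q}\big)^{(j)}+o\big(t^{-1-q-j}\log^\iota t\big).
\]
Similarly, a remainder $(1+o(1))|\omega|^{2d_2}$ gives $v(t)=\big(H_2(2H_2-1)/\kappa_2+o(1)\big)t^{2H_2-2}$.

\smallskip
(T4) Let $g$ be continuous on $(0,\infty)$, with $g(t)/t$ integrable at infinity and $g(t)\sim t^\theta$ as $t\to0$, where $0<|\theta|<1$. Then, as $s\to0$ in $|\arg s|\le\frac{7\pi}{12}$,
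\[
\int_0^\infty\frac{g(t)}{t+s}dt=\mathbf 1_{\{\theta>0\}}\int_0^\infty\frac{g(t)}tdt-\frac{\pi s^\theta}{\sin\pi\theta}(1+o(1)).
\]
For $\theta=0$ the integral is $-(1+o(1))\log s$.

\subsection{The dual problem}
In the model \eqref{multi}, take a piecewise $C^1$ function $u$ on $[0,T]$, with finitely many jumps, and solve
\begin{equation}\label{dual}
\psi'=\sA^\top\psi-\sC^\top u,\qquad\psi(0)=a .
\end{equation}
Integration by parts gives
\begin{multline}\label{error}
a^\top X_T-\int_0^Tu(T-t)^\top dY_t\\
=\psi(T)^\top X_0+\int_0^T\psi(T-t)^\top\sB\,dW_t-\int_0^Tu(T-t)^\top dV_t .
\end{multline}
The integrals against $Y$ are dense in the Gaussian space of the observations. Hence the filtering error for $a^\top X_T$ is the infimum over $u$ of the variance of \eqref{error}.

In the scalar model call $\psi$ \emph{admissible} if it is continuous and piecewise $C^2$ on $[0,T]$. Its derivative $\psi'$ is taken inside $[0,T]$. Then
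\begin{equation}\label{var}
P_T=\inf_{\psi(0)=1}\frac1{2\pi}\int_\Real\Big(f_W|\widehat\psi|^2+\frac\eps{\mu^2}f_V|\widehat u|^2\Big)d\omega,\qquad u=\beta\psi-\psi' .
\end{equation}
The substitution $\psi(t)\mapsto\psi(\tau t)$ proves \eqref{scaling}, where
\[
Q_T(\beta)=\inf_{\psi(0)=1}J_\beta(\psi),\qquad J_\beta(\psi)=\|\psi\|_{(d_1)}^2+\|\psi'-\beta\psi\|_{(d_2)}^2 .
\]

\subsection{Proof preview}
On the half-line, $J_\beta$ is minimized by a function $\psi_\infty$ with an explicit Laplace transform. A finite horizon has two effects. The tail of $\psi_\infty$ must be removed, which increases the cost. The value $\psi(T)$ is free, which decreases it. Formula \eqref{split} separates these effects, and their competition produces Theorem \ref{thm:T}. By \eqref{scaling}, the small noise problem is the large time problem with a drift of order $1/T$, and we treat it as a perturbation of the case $\beta=0$.

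\section{Proof of Theorem \ref{thm:T}}

\subsection{Factorization}
Let
\[
\Lambda(\omega)=|\omega|^{2d_2}L(\omega),\qquad\Phi(s)=s^{d_2}\phi(s),\qquad\Sigma=\{s\ne0:|\arg s|\le\tfrac{7\pi}{12}\}.
\]
Then $\Phi$ is the outer function with $|\Phi(i\omega)|^2=\Lambda(\omega)$. The limit $\lambda=\lim_{\omega\to0}|\omega|^{-2d}\Lambda(\omega)$ is finite and positive, and $\Lambda\ge\lambda|\omega|^{2d}$. In case (B), $\lambda=1$ if $H_1>H_2$ and $\lambda=\beta^2$ if $H_1<H_2$.

\begin{lem}\label{lem:phi}
The function $\phi$ extends holomorphically to $\Sigma$ without zeros, and $|m(s)|<1$ for $\Re s>0$. The following estimates hold in $\Sigma$.
\begin{enumerate}
\item[(i)] $w(s)=O(|s|^{-c})$ as $s\to\infty$, for each $c<\min(1,2h)$.
\item[(ii)] $\Phi(s)=\sqrt\lambda\,s^d(1+\varrho(s))$ with $\varrho(s)\to0$ as $s\to0$. In case \textup{(B)}, $\varrho(s)=O(|s|^c)$ for each $c<\min(1,\delta)$. If also $\delta<1$, then $\varrho(s)\sim\gamma s^\delta$, where $\gamma=\beta^{\pm2}/(2\cos\frac{\pi\delta}2)$ with the upper sign for $H_1>H_2$.
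\item[(iii)] If $\beta=0$ and $H_1=\frac12$, then $\log\Phi(s)=c_1s+O(|s|^{2h})$ as $s\to0$, for some constant $c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\log\phi=\mathcal P\log L$, where $\mathcal P$ is the integral operator in \eqref{phi}. It maps $\log(\omega^2+\beta^2)$ to $\log(s+|\beta|)$, and $\omega^c$ to $s^c/(2\cos\frac{\pi c}2)$ for $|c|<1$. The real part of its kernel is positive, so $|\phi(s)|>|s+|\beta||$ and $|m|<1$.

The function $\omega^2+\beta^2+\omega^{2-2h}$ has positive real part for $|\arg\omega|\le\frac\pi6$. We may therefore integrate along the rays $\arg\omega=\pm\frac\pi6$. This extends $\log\phi$ to $\Sigma$, with a kernel bounded by $C|s|/(|s|^2+|\omega|^2)$. Now (i) follows from $\log(L/\omega^2)=O(|\omega|^{-c})$. For (ii), apply $\mathcal P$ to $\log(\Lambda/\lambda\omega^{2d})$ and use dominated convergence. This function is $O(|\omega|^c)$ for small $c>0$, and in case (B) it is asymptotic to $\beta^{\pm2}\omega^\delta$ at the origin. In (iii), $\Lambda=1+\omega^{2h}$ with $1<2h<3$, and the claim follows from
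\[
\frac s{s^2+\omega^2}=\frac s{\omega^2}-\frac{s^2}{\omega^2}\,\frac s{s^2+\omega^2}.\qedhere
\]
\end{proof}

\subsection{The equivalent problem}
Let $\HH$ be the Hilbert space of real functions with $\|v\|_\Lambda=\|\Phi\widehat v\|<\infty$. Since $1/\Lambda$ is integrable, $\HH$ embeds continuously in $C_0(\Real)$. Let $\HH_T$ be the subspace of functions vanishing outside $[0,T]$. Contraction towards the midpoint and mollification show that $C_c^\infty(0,T)$ is dense in $\HH_T$. Define
\[
k(s)=-\frac{s+\beta}{L(\omega)},\qquad
\sigma(\omega)=\frac{|\omega|^{2d_1}}{L(\omega)},\qquad
\rho(t)=\frac1{2\pi}\int_\Real e^{i\omega t}\sigma(\omega)d\omega,
\]
and let $\sk$ be the function with transform $k$.

Suppose $\psi$ is admissible, with $\psi(0)=x$ and $\psi(T)=y$. The transform of $\psi'$ is $s\widehat\psi-b$, where $b=x-ye^{-sT}$. Completing the square gives
\begin{equation}\label{square}
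J_\beta(\psi)=(x^2+y^2)\rho(0)-2xy\rho(T)+\big\|x\sk-y\sk(\cdot-T)-\psi\big\|_\Lambda^2 .
\end{equation}
For fixed $x,y$, minimizing the last term amounts to projecting on the orthogonal complement of $\HH_T$. Its infimum is thus $\|xg_T+y\widetilde g_T\|^2_\Lambda$. Here $g_T$ and $\widetilde g_T$ are the elements of $\HH$ which are orthogonal to $\HH_T$ and coincide outside $[0,T]$ with $\sk$ and $-\sk(\cdot-T)$, respectively. Replacing $\beta$ with $-\beta$ does not change $\HH$ and turns $\sk(t)$ into $-\sk(-t)$. Hence $\widetilde g_T(T-\cdot)$ is the function $g_T$ for the drift $-\beta$. Setting $x=1$ and minimizing over $y$, we obtain
\begin{equation}\label{split}
Q_T(\beta)=D_T(\beta)-\frac{I_T^2}{D_T(-\beta)},
\end{equation}
where
\[
D_T(\beta)=\rho(0)+\|g_T\|_\Lambda^2,\qquad I_T=\rho(T)-\langle g_T,\widetilde g_T\rangle_\Lambda .
\]

Next we solve the problem on the half-line. On the imaginary axis
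\[
\Phi k=s^{d_2}m(-s)=s^{d_2}-s^{d_2}w(-s).
\]
The last term is square integrable by Lemma \ref{lem:phi}(i), since $d_2+\frac12<\min(1,2h)$. Its projection on $\Hardy^2_+$ is found by folding the Cauchy integral onto the negative semiaxis. This gives $\Phi k=F+R$, where $R\in\Hardy^2_-$ and
\begin{equation}\label{F}
F(s)=s^{d_2}+G(s),\qquad G(s)=\frac{\sin\pi d_2}\pi\int_0^\infty\frac{t^{d_2}w(t)}{t+s}\,dt\in\Hardy^2_+ .
\end{equation}
Since $|t^{d_2}w(t)|\le Ct^{-1/2}$, we have $G(s)=O(|s|^{-1/2})$ in $\Sigma$.

Define $\psi_\infty$ by $\widehat\psi_\infty=F/\Phi$. This transform is holomorphic in $\Sigma$, is $O(1/|s|)$ at infinity, and has an integrable singularity at the origin. So $\psi_\infty$ vanishes on $\Real_-$. The function $g_\infty=\sk-\psi_\infty$ has transform $R/\Phi$ and belongs to $\HH$. If $v\in\HH$ vanishes on $\Real_-$, then $\widehat v\in\Hardy^1_+$, and hence $\Phi\widehat v\in\Hardy^2_+$. Therefore
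\begin{equation}\label{orth}
\langle g_\infty,v\rangle_\Lambda=0\quad\text{for all $v\in\HH$ vanishing on $\Real_-$}.
\end{equation}
Since $\sigma=|\omega|^{2d_2}(1-|m|^2)$ and $1-|m|^2+|w|^2=2\Re w$, the quantity
\begin{equation}\label{QR}
\rho(0)+\|R\|^2=\rho(0)+\|s^{d_2}w(-s)\|^2-\|G\|^2
\end{equation}
equals the right hand side of \eqref{Qinf}. We denote it by $Q_\infty(\beta)$, and note that it is positive.

\subsection{Tails}
Fix a smooth function $\varphi$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

\begin{lem}\label{lem:tail}
Let $q+d>-\frac12$ and $\iota\in\{0,1\}$. Suppose $v^{(j)}(t)=O(t^{-1-q-j}\log^\iota t)$ as $t\to\infty$, for $0\le j\le3$. Put $e_T=\varphi(\cdot/T)v$ and $a_T=T^{-1/2-q-d}\log^\iota T$.

\textup{1.} Then $\|e_T\|_\Lambda=O(a_T)$. Moreover, $\int|\widehat e_T\,\widehat u_T|\Lambda\,d\omega=o(a_T)$ whenever $u_T$ converges in $\HH$.

\textup{2.} If $v^{(j)}(t)=c\,(t^{-1-q})^{(j)}\log^\iota t+o(t^{-1-q-j}\log^\iota t)$ for $0\le j\le3$, then
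\[
a_T^{-2}\dist_\Lambda^2(e_T,\HH_T)\longrightarrow\frac{\lambda c^2}{1+2q+2d}\Big(\frac{\Gamma(1+q+2d)}{\Gamma(1+q+d)}\Big)^2 .
\]
\end{lem}

\begin{proof}
Rescale by $v_T(t)=T^{1+q}e_T(Tt)/\log^\iota T$ and $\Lambda_T(\omega)=T^{2d}\Lambda(\omega/T)$. Then $\|e_T\|_\Lambda=a_T\|v_T\|_{\Lambda_T}$, and for $T\ge1$
\begin{equation}\label{LT}
\lambda|\omega|^{2d}\le\Lambda_T(\omega)\le C\big(|\omega|^{2d}+|\omega|^3\big),\qquad\Lambda_T(\omega)\to\lambda|\omega|^{2d}.
\end{equation}
Choose $q'$ with $-\frac12-d<q'<\min(q,0)$. For $u$ supported in $[\frac12,\infty)$ let
\[
[u]=\sup_t\sum_{j\le3}t^{1+q'+j}|u^{(j)}(t)| .
\]
Splitting the integral at $t=1/|\omega|$ and integrating by parts gives
\[
|\widehat u(i\omega)|\le C[u]\min(|\omega|^{q'},|\omega|^{-3}).
\]
As $[v_T]$ is bounded, the functions $|\widehat v_T|^2\Lambda_T$ have a common integrable majorant. So $\|e_T\|_\Lambda=O(a_T)$, and for each $\eta>0$ the part of this norm coming from $|\omega|>\eta$ is $o(a_T)$. The part of $\|u_T\|_\Lambda$ coming from $|\omega|\le\eta$ is small for small $\eta$ and large $T$. Part 1 follows by the Cauchy-Schwarz inequality.

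In part 2, $[v_T-v_\infty]\to0$ for $v_\infty=c\varphi(t)t^{-1-q}$, and hence $\|v_T-v_\infty\|_{\Lambda_T}\to0$. By \eqref{LT}, the required limit is $\lambda\inf\|v_\infty-u\|^2_{(d)}$, the infimum being over $u\in C_c^\infty(0,1)$. Indeed, the left inequality in \eqref{LT} gives the lower bound, and dominated convergence for fixed $u$ gives the upper bound.

The functions $(1-\varphi(\cdot/N))v_\infty$ converge to $v_\infty$ in $\|\cdot\|_{(d)}$, and their images under $\mathcal K$ converge pointwise. So (T2) applies to $v_\infty$, and the infimum equals $\int_1^\infty(\mathcal Kv_\infty)^2dt$. For $t>1$ the beta integral gives
\[
\mathcal Kv_\infty(t)=c\,\frac{\Gamma(1+q+2d)}{\Gamma(1+q+d)}\,t^{-1-q-d}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:origin}
Up to an additive polynomial, $\widehat\psi_\infty$ behaves as follows as $s\to0$ in $\Sigma$.
\begin{enumerate}
\item[(a)] If $\theta>0$ and $d\ne0$, it equals $\lambda^{-1/2}F_0s^{-d}+o(|s|^{-d})$.
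\item[(b)] In case \textup{(B)}, suppose $\theta<0$, or $\theta>0$ and $dF_0=0$. Then $\delta<1$, $H_-\ne\frac12$, and it equals
\[
\pm\lambda^{-1/2}\chi\,\frac{\cos\pi H_-}{\sin\pi\theta}\,s^\delta(1+o(1)).
\]
If $\theta=0$, the same holds with $\pi^{-1}\log s$ in place of $1/\sin\pi\theta$.
\item[(c)] In case \textup{(A)} with $\theta\le0$ or $d=0$, it is $O(|s|^q)$ for each $q<\theta-d$.
\end{enumerate}
Also, $F_0\ne0$ unless $\beta>0$ and $\frac12<H_2<H_1$.
\end{lem}

\begin{proof}
If $d_2=0$, then $F\equiv1$. Otherwise \eqref{F} can be written as
\begin{equation}\label{Gstar}
\widehat\psi_\infty=\frac{m_*}\phi+\frac{G_*}\Phi,\qquad
G_*(s)=\frac{\sin\pi d_2}\pi\int_0^\infty\frac{t^{d_2}(m_*-m(t))}{t+s}\,dt .
\end{equation}
For $d_2<0$ we used $\int_0^\infty t^{d_2}(t+s)^{-1}dt=-\pi s^{d_2}/\sin\pi d_2$. By Lemma \ref{lem:phi}, as $t\to0$,
\begin{equation}\label{m0}
\begin{array}{ll}
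m(t)\sim t^h,&\text{if }\beta=0,\\
m(t)\sim-\beta t^{\delta/2},&\text{if }\beta\ne0,\ H_1>H_2,\\
m(t)=-\sign(\beta)\big(1-\varrho(t)(1+o(1))+O(t)\big),\quad&\text{if }\beta\ne0,\ H_1<H_2 .
\end{array}
\end{equation}
For $H_1=H_2$ we have $\phi(s)=s+\sqrt{1+\beta^2}$. It follows that, when $\theta>0$, the integral \eqref{F0} converges and $G_*(s)\to F_0$. Since $|m|<1$, its integrand has constant sign except possibly when $\beta>0$ and $\frac12<H_2<H_1$. This proves the last assertion.

\emph{Proof of} (a). If $d_2\ge0$ or $m_*=0$, then $F(s)\to F_0$, and the claim follows. In the remaining case $d=d_2<0$, $\beta\ne0$ and $H_1\le H_2$. Then $1/\phi$ is a constant plus $O(|s|^c)$ with some $c>-d$, because $\theta>0$. The claim follows from \eqref{Gstar}.

\emph{White state noise.} For $H_1=\frac12$ put $c=\Phi(|\beta|)^{\sign\beta}$, with $c=1$ if $\beta=0$. On the imaginary axis
\[
\Phi k=\frac{\Phi(s)-c}{s-\beta}+\frac{c-1/\Phi(-s)}{s-\beta}.
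\]
The second term is in $\Hardy^2_-$, since $|\Phi|\ge1$ in the right half-plane; for $\beta=0$ use also Lemma \ref{lem:phi}(iii). The first term is in the Smirnov class of the right half-plane. So it differs from $F$ by an element of $\Hardy^2_+\cap\Hardy^2_-=\{0\}$, and
\begin{equation}\label{white}
\widehat\psi_\infty(s)=\frac{1-c/\Phi(s)}{s-\beta}.
\end{equation}

\emph{Proof of} (b). First let $d=0$, so that $\theta=\delta<1$ and $\cos\pi H_-/\sin\pi\theta=1/(2\cos\frac{\pi\delta}2)$. Apply Lemma \ref{lem:phi}(ii) to $\widehat\psi_\infty=1/\Phi$ if $H_2=\frac12$, and to \eqref{white} if $H_1=\frac12$. The coefficient of $s^\delta$ is $-\gamma/|\beta|$ in the first case and $-c\gamma/\beta$ in the second, as claimed.

In all other cases $H_->\frac12$, so that $d_2<0$, $\delta<1$ and $\theta<\frac12$. If $H_1>H_2$, then $m_*=0$ and $-t^{d_2}m(t)\sim\beta t^\theta$. By (T4),
\[
\widehat\psi_\infty(s)\sim-\beta\,\frac{\sin\pi d_2}{\sin\pi\theta}\,s^\delta .
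\]
If $H_1<H_2$, then $\theta\le0$, $m_*=-\sign\beta$ and $t^{d}(m_*-m(t))\sim m_*\gamma t^\theta$. Both terms in \eqref{Gstar} now contribute, and
\[
\widehat\psi_\infty(s)-\frac{m_*}{|\beta|}\sim\frac\gamma\beta\cdot\frac{\sin\pi\theta+\sin\pi d}{\sin\pi\theta}\,s^\delta
=\frac1{\beta^3}\,\frac{\sin\pi d_1}{\sin\pi\theta}\,s^\delta .
\]
For $\theta=0$, (T4) replaces $1/\sin\pi\theta$ with $\pi^{-1}\log s$ in both formulas.

\emph{Proof of} (c). If $\theta\le0$, then $\beta=0$, $d_2<0$ and $t^{d_2}m(t)\sim t^\theta$, so (T4) applies. If $d=0$ and $\beta=0$, use \eqref{white} and Lemma \ref{lem:phi}(iii), noting that $2h-1=\theta$. If $H_1=H_2=\frac12$, then $\widehat\psi_\infty$ is rational.
\end{proof}

\subsection{Asymptotic analysis}
By (T3) and Lemma \ref{lem:origin}, Lemma \ref{lem:tail} applies to $v=\psi_\infty$. Let $e_T$ and $a_T$ refer to this function, and note that $a_T\to0$. The difference $g_T-g_\infty$ is orthogonal to $\HH_T$, and it coincides with $e_T$ outside $[0,T]$. By \eqref{orth},
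\begin{equation}\label{Delta}
D_T(\beta)-Q_\infty(\beta)=\|g_T-g_\infty\|_\Lambda^2=\dist^2_\Lambda(e_T,\HH_T)=:\Delta_T=O(a_T^2).
\end{equation}
The same is true for $-\beta$. In particular, $D_T(-\beta)\to Q_\infty(-\beta)>0$ and $\widetilde g_T(T-\cdot)$ converges in $\HH$.

To estimate $I_T$, put $\widetilde e_T(t)=-\varphi(1-t/T)\sk(t-T)$. The function $\widetilde g_T-\widetilde e_T$ vanishes on $\Real_-$, and $g_T-g_\infty-e_T\in\HH_T$. Hence
\[
\langle g_T,\widetilde g_T\rangle_\Lambda=\langle g_\infty,\widetilde e_T\rangle_\Lambda+\langle e_T,\widetilde g_T\rangle_\Lambda .
\]
Directly from its definition, $k$ is a polynomial plus $O(|s|^{\theta-d})$ at the origin, in the sectors of (T3). Reflections and translations of real functions do not change the modulus of the transform. So part 1 of Lemma \ref{lem:tail} applies to both terms, and
\begin{equation}\label{IT}
I_T=\rho(T)+o\big(a_T+T^{-1/2-\theta}\big).
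\end{equation}

\emph{Case} (B). Here $\sigma(\omega)=O(|\omega|^{1-2H_-})$ at the origin, so $\rho(T)=O(T^{2H_--2})$, which is $o(T^{-1/2-\theta})$. In all subcases $a_T\ge T^{-1/2-\theta}$ for large $T$. Thus $Q_T-Q_\infty=\Delta_T+o(a_T^2)$ by \eqref{split}. Now apply part 2 of Lemma \ref{lem:tail}. For $q=-d$ and $c=\lambda^{-1/2}F_0/\Gamma(d)$ it gives $\Delta_T\sim d^2F_0^2/T$. For $q=\delta$, with the coefficients from Lemma \ref{lem:origin}(b), it gives the other two formulas, since $1+\delta+2d=2-2H_-$, and $\delta=-d$ when $\theta=0$.

\emph{Case} (A). Here $\sigma(\omega)\sim|\omega|^{2d_2}/(1+\beta^2)$ at the origin, so by (T3)
\[
\frac{\rho(T)^2}{D_T(-\beta)}=\big(B(\beta)+o(1)\big)T^{4H_2-4}.
\]
Also $T^{-1/2-\theta}=T^{2H_2-2-H_1}$. If $H_2\le\frac34$ and $H_1\ne\frac12$, then $\theta>0$, $a_T=T^{-1/2}$ and $\Delta_T\sim d^2F_0^2/T$. Otherwise Lemma \ref{lem:origin}(a),(c) allows us to take $a_T=o(T^{2H_2-2})$. Substituting \eqref{Delta} and \eqref{IT} into \eqref{split} completes the proof.\qed

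\section{Proof of Theorem \ref{thm:eps}}

In this section $m,w,F,R,\Lambda,\theta$ and $\psi_\infty$ correspond to $\beta=0$.

\subsection{The Mellin transform}
Let $\alpha=\pi/(2h)$ and define, for $-h<\Re z<1$,
\[
K(z)=\exp\Big(-\int_0^\infty\frac{\sinh(zt)\sinh((z+h-1)t)}{t\sinh t\cosh(ht)}dt\Big),\qquad N(z)=\frac{K(z)}{\cos\alpha z}.
\]
The constant \eqref{K} is $K(-d_2)$. With $v=2z+h-1$, the numerator of the integrand is $\frac12\big(\cosh vt-\cosh(h-1)t\big)$. The classical integral
\[
\int_0^\infty\frac{\sinh at}{t\cosh ht}dt=\log\tan\Big(\frac\pi4+\frac{\pi a}{4h}\Big),\qquad|\Re a|<h,
\]
yields
\begin{equation}\label{Keq}
K(z)=\tan\big(\alpha(1-z)\big)K(z-1).
\end{equation}
This extends $K(z)$ to a meromorphic function. Next,
\[
\int_0^\infty\frac{\cosh vt-1}{t\sinh2t}dt=-\log\cos\frac{\pi v}4,\qquad\int_0^\infty\frac{\tanh ht-\tanh t}tdt=\log h .
\]
Hence, for $|\Re v|<1+\min(1,h)$,
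\[
K(z)=h^{-1/2}\cos\frac{\pi v}4\,\exp\Big(\int_0^\infty\frac{\cosh vt}{2t\sinh t}\Big(\frac1{\cosh t}-\frac1{\cosh ht}\Big)dt\Big).
\]
By the Riemann-Lebesgue lemma and \eqref{Keq}, uniformly in each vertical strip,
\begin{equation}\label{Kas}
K(z)\sim h^{-1/2}\cos\frac{\pi(2z+h-1)}4,\qquad|\Im z|\to\infty .
\end{equation}

\begin{lem}\label{lem:M}
For $0<\Re z<h$,
\[
M(z):=\int_0^\infty t^{-z-1}m(t)\,dt=\frac{\pi N(z)}{\sin\pi z}.
\]
For $-\min(1,2h)<\Re z<0$, the continuation of $M$ equals $-\int_0^\infty t^{-z-1}w(t)dt$.
\end{lem}

\begin{proof}
The second assertion follows from Lemma \ref{lem:phi}(i), by splitting the integral at $t=1$. To prove the first, note that $\log m=-\mathcal P\log(1+\omega^{-2h})$. Mellin inversion gives, for small $c>0$,
\begin{equation}\label{MB}
\log m(s)=-\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\pi s^{-z}\,dz}{2z\sin(\alpha z)\cos(\pi z/2)} .
\end{equation}
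Thus $m$ is holomorphic for $|\arg s|<\frac\pi2+\alpha$. In closed subsectors $m(s)\to1$ at infinity. Moving the contour across $z=0$ shows that $m(s)\sim s^h$ at the origin. Furthermore,
\[
\log\frac{m(te^{i\alpha})}{m(te^{-i\alpha})}=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{i\pi t^{-z}\,dz}{z\cos(\pi z/2)}=2i\arctan\frac1t,
\]
that is, $(t-i)m(te^{i\alpha})=(t+i)m(te^{-i\alpha})$.

Suppose $1<h<2$. Multiply the last identity by $t^{-z-1}$, integrate, and rotate the rays. We obtain
\[
\cos(\alpha z)M(z)=\sin\big(\alpha(z-1)\big)M(z-1),\qquad1<\Re z<h .
\]
By \eqref{Keq}, the function $M_*(z)=\pi N(z)/\sin\pi z$ solves the same equation. It has neither zeros nor poles in $0<\Re z<h$. So $M/M_*$ extends to an entire function of period $1$. Since $M$ is bounded in closed substrips, \eqref{Kas} shows that this function is $O(e^{\pi|\Im z|})$, and it is therefore constant. Both $M$ and $M_*$ are asymptotic to $1/z$ at the origin, so $M=M_*$.

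Finally, fix a real $z\in(0,1)$. Formula \eqref{MB} and the above bounds on $m(t)$, $t>0$, hold locally uniformly for complex $h$ near the positive semiaxis. Hence $M(z)$ is real analytic in $h\in(z,2)$, and so is $M_*(z)$. This extends the identity to all $h\in(0,2)$.
\end{proof}

In particular, when $\theta>0$, definition \eqref{F0} gives
\begin{equation}\label{F0K}
F_0=N(-d_2)=\frac K{\cos(\pi d_2/2h)} .
\end{equation}

\subsection{The leading constant}\label{sec:lead}
We evaluate \eqref{QR}. First,
\[
\rho(0)=\frac1\pi\int_0^\infty\frac{\omega^{2d_2}}{1+\omega^{2h}}d\omega=\frac1{2h\sin\pi\nu}.
\]
Recall that $R(s)=-s^{d_2}w(-s)-G(s)$. Let $\zeta=-\frac12+iy$ and $z=\zeta-d_2=H_2-1+iy$. Rotating the ray in the first term and using Fubini's theorem in the second, we get
\[
\int_0^\infty\omega^{-\zeta-1}R(i\omega)d\omega
=M(z)\Big(e^{i\pi(d_2-z)/2}-e^{i\pi\zeta/2}\frac{\sin\pi d_2}{\sin\pi\zeta}\Big)
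=\frac{\pi e^{-i\pi\zeta/2}}{\sin\pi\zeta}N(z).
\]
By Plancherel's theorem and the symmetry $N(\bar z)=\overline{N(z)}$,
\begin{equation}\label{RN}
\|R\|^2=\frac12\int_\Real\frac{|N(H_2-1+iy)|^2}{\cosh\pi y}\,dy .
\end{equation}

Consider the function
\[
U(\zeta)=\frac{\pi K(-d_2+\zeta)K(-d_2-\zeta)}{\sin\pi\zeta},\qquad|\Re\zeta|\le\tfrac12 .
\]
Its only pole is at the origin, with residue $K^2$. By \eqref{Kas}, $U(\zeta)\to\mp i\pi/(2h)$ as $\Im\zeta\to\pm\infty$. Equation \eqref{Keq} reads $K(z+1)=-\sin(\alpha z)N(z)$. So, with $z=H_2-1+iy$,
\[
U(\tfrac12+iy)-U(-\tfrac12+iy)=-\pi\sin\big(\alpha(z+\bar z)\big)\frac{|N(z)|^2}{\cosh\pi y}
=\pi\sin(\pi\nu)\frac{|N(z)|^2}{\cosh\pi y}.
\]
Integrate $U$ around the rectangle $|\Re\zeta|\le\frac12$, $|\Im\zeta|\le Y$, and let $Y\to\infty$. In view of \eqref{RN},
\[
K^2=\sin(\pi\nu)\|R\|^2+\frac1{2h}.
\]
Hence $Q_\infty(0)=K^2/\sin\pi\nu$, and \eqref{const} follows from \eqref{scaling}.

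\subsection{The second order term}
Let $\epsilon_T=\max(T^{-1/2},T^{2H_2-2})$. The expansion of $P_T$ follows from \eqref{scaling}, \eqref{F0K}, case (A) of Theorem \ref{thm:T}, and the next lemma, applied with horizon $\tau T$ and $\beta_0=\beta T$.

\begin{lem}
For fixed $\beta_0\in\Real$, as $T\to\infty$,
\[
Q_T(\beta_0/T)=Q_T(0)+\mathbf 1_{\{H_2\le3/4\}}\frac{\beta_0F_0^2}T+o(\epsilon_T^2).
\]
\end{lem}

\begin{proof}
Write $n(\omega)=|\omega|^{2d_2}$. For admissible $\psi$, with $b$ as in \eqref{square},
\begin{equation}\label{pert}
J_\beta(\psi)=J_0(\psi)+2\beta\ell(\psi)+\beta^2\|\psi\|^2_{(d_2)},
\end{equation}
where
\[
\ell(\psi)=-\langle\psi',\psi\rangle_{(d_2)}=\frac1{2\pi}\int_\Real n\,\Re(\bar b\,\widehat\psi)\,d\omega .
\]

\emph{Step 1.} For $v\in\HH_T$ and $T\ge2$,
\begin{equation}\label{poinc}
\|v\|_{(d_2)}\le C\Theta_T\|v\|_\Lambda,\qquad\int_\Real n|\widehat v|\,d\omega\le C\Xi_T\|v\|_\Lambda,
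\end{equation}
where $\Theta_T=1+T^{1-h}$ and $\Xi_T=\log T+T^{1/2-\theta}$. On $|\omega|\le1/T$ this follows from (T1) with $d=d_1$. On $|\omega|>1/T$ use $n/\Lambda\le C\Theta_T^2$ for the first bound. For the second, use the Cauchy-Schwarz inequality and $n^2/\Lambda\le\min(|\omega|^{2\theta-2},|\omega|^{2d_2-2})$. Note that $\Theta_T=o(T)$ and $\Xi_T=o(T\epsilon_T)$.

\emph{Step 2.} By Section 5, $\Delta_T$ and $Q_T(0)-Q_\infty(0)$ are $O(\epsilon_T^2)$. Choose admissible $\psi_j$ on $[0,2^j]$, $j\ge0$, with boundary values $(1,0)$ and such that
\[
J_0(\psi_j)-Q_\infty(0)=\|\psi_j-\psi_\infty\|^2_\Lambda\le C\epsilon_{2^j}^2 .
\]
The equality here follows from \eqref{square} and \eqref{orth}. Put $\psi^\circ=\psi_j$ for $2^j\le T<2^{j+1}$. Apply \eqref{poinc} to the differences $\psi_{j+1}-\psi_j$ and sum. Since $T\epsilon_T$ grows as a power of $T$, we obtain $\|\psi^\circ\|_{(d_2)}=o(T\epsilon_T)$. If $H_2>\frac34$, then $T\epsilon_T^2$ also grows as a power, and in the same way $\ell(\psi^\circ)=o(T\epsilon_T^2)$. If $H_2\le\frac34$, then $\theta>0$ and $\sum_j\Xi_{2^j}\epsilon_{2^j}<\infty$, so that
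\[
\ell(\psi^\circ)\to\ell_\infty:=\frac1{2\pi}\int_\Real n\,\Re\widehat\psi_\infty\,d\omega .
\]

Let us show that $\ell_\infty=F_0^2/2$. On the imaginary axis $F+R=n\bar s/\overline\Phi$. It follows that
\[
n\Re\widehat\psi_\infty=-\Re\big(g(s)/s\big),\qquad g(s)=-R(-s)F(s).
\]
The function $g$ is in the Smirnov class of the right half-plane. Its boundary values are continuous and are $O(|s|^{d_2-1/2})$ at infinity. Also $g(0)=F_0^2$, because $F\to F_0$ and $F+R=O(|s|^\theta)$ at the origin. So $g$ is continuous in the closed half-plane and vanishes at infinity. Cauchy's theorem, with an indentation at the origin, gives $\ell_\infty=g(0)/2$.

\emph{Step 3.} Let $\psi$ be any admissible function with $\psi(0)=1$. Put $y=\psi(T)$, $z=J_0(\psi-\psi^\circ)^{1/2}$ and $\widetilde\psi_0=\psi_0(T-\cdot)$, and write
\[
\psi=\psi_0+y\widetilde\psi_0+(\psi^\circ-\psi_0)+v .
\]
The last two terms belong to $\HH_T$. By \eqref{square}, $y^2\rho(0)\le z^2$, and hence $\|v\|_\Lambda\le Cz$. Moreover, $\|\psi^\circ-\psi_0\|_\Lambda\le C$ and $\ell(\psi_0+y\widetilde\psi_0)=\ell(\psi_0)+O(|y|+y^2)$, uniformly in $T$. The integral formula for $\ell$ and \eqref{poinc} now give
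\[
|\ell(\psi)-\ell(\psi^\circ)|\le C\Xi_T(z+z^2),\qquad
\|\psi\|_{(d_2)}\le\|\psi^\circ\|_{(d_2)}+C\Theta_Tz .
\]
By the parallelogram law,
\[
z^2\le2\big(J_0(\psi)-Q_T(0)\big)+2\big(J_0(\psi^\circ)-Q_T(0)\big),
\]
and the last term is $O(\epsilon_T^2)$. Substituting into \eqref{pert}, we find that, uniformly in $\psi$,
\[
\Big|J_{\beta_0/T}(\psi)-J_0(\psi)-\frac{2\beta_0}T\ell(\psi^\circ)\Big|\le o(1)\big(\epsilon_T^2+J_0(\psi)-Q_T(0)\big).
\]
It remains to take the infimum over $\psi$ and use Step 2.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

\subsection{Large time limit}
To a solution of \eqref{dual} assign the vector function $\xi=(\sB^\top\widehat\psi,-\widehat u)$, regarded as an element of $L^2(f\,d\omega/2\pi)$ with norm $\|\cdot\|_f$. If $P_T$ denotes the error covariance matrix, then by \eqref{error}
\[
a^\top P_Ta=\inf\big\{\|\xi\|_f^2+\E(\psi(T)^\top X_0)^2\big\}.
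\]
Let $\mathcal A(a)$ be the set of all $\xi$ which correspond to solutions on $[0,\infty)$ with $\psi$, $u$ and $u'$ decaying exponentially. By detectability there is a matrix $S$ such that $\sA^\top-\sC^\top S$ is stable. The feedback $u=S\psi$ defines an element $\eta(a)\in\mathcal A(a)$, which is linear in $a$. Let $\xi_a$ be the element of minimal norm in the closure of the affine set $\mathcal A(a)$. Then
\begin{equation}\label{affine}
\langle\xi,\xi_a\rangle_f=\|\xi_a\|_f^2,\qquad\xi\in\mathcal A(a).
\end{equation}
Truncating a decaying solution at time $T$ changes $\xi$ by $o(1)/(1+|\omega|)$, and $\psi(T)\to0$. Hence $\limsup_Ta^\top P_Ta\le\|\xi_a\|_f^2$.

For the lower bound let $\mathcal N=\{c:\sB^\top e^{\sA^\top t}c\equiv0\}$. Stabilizability means that $e^{\sA^\top t}c$ decays exponentially for $c\in\mathcal N$. Take any solution on $[0,T]$, and write $\psi(T)=c_1+c_2$ with $c_1\perp\mathcal N$ and $c_2\in\mathcal N$. Continue it beyond $T$ by the sum of the feedback solution from $c_1$ and the free solution from $c_2$. The latter contributes nothing to $\xi$, so $\xi+e^{-sT}\eta(c_1)\in\mathcal A(a)$. By \eqref{affine} and the Riemann-Lebesgue lemma,
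\begin{equation}\label{lower}
\|\xi_a\|_f^2\le\|\xi\|_f\|\xi_a\|_f+o(1)|c_1|,
\end{equation}
where $o(1)$ does not depend on the chosen solution.

To bound $c_1$, choose a bounded set $E\subset\Real$ of positive measure, on which $f$ is uniformly positive definite and $i\omega$ stays away from the spectrum of $\sA$. The transform of \eqref{dual} gives
\[
e^{-sT}\sB^\top(s-\sA^\top)^{-1}\psi(T)=\sB^\top(s-\sA^\top)^{-1}(a-\sC^\top\widehat u)-\sB^\top\widehat\psi .
\]
The $L^2(E)$ norm of the right hand side is at most $C(1+\|\xi\|_f)$. The $L^2(E)$ norm of the left hand side is a seminorm of $\psi(T)$, which does not depend on $T$ and has kernel $\mathcal N$. Thus $|c_1|\le C(1+\|\xi\|_f)$. Now \eqref{lower} implies $\liminf_Ta^\top P_Ta\ge\|\xi_a\|_f^2$. The limit $\|\xi_a\|_f^2$ does not involve $X_0$, and part 1 follows by polarization.

\subsection{Small noise limit}
We first note that for any $A>0$ and $|d|<\frac12$,
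\begin{equation}\label{uncert}
\|v\|_{(d)}^2\le C_{A,T}\int_{|\omega|>A}|\omega|^{2d}|\widehat v|^2d\omega\quad\text{for $v$ supported in $[0,T]$}.
\end{equation}
Otherwise there would be a sequence with $\|v\|_{(d)}=1$ along which the integral tends to zero. By (T1), a subsequence of the transforms would converge locally uniformly to an entire function which vanishes for $|\omega|>A$. This function is zero, which contradicts $\|v\|_{(d)}=1$.

Let $\xi=(\widehat\psi,\widehat u)$. Denote the cost in \eqref{var} by $\|\xi\|_f^2$ for the given densities, and by $\|\xi\|_0^2$ for the exact powers $\kappa_j|\omega|^{2d_j}$. Let $P^0$ be the infimum of the latter. By \eqref{scaling} and Section 6, which apply to any positive $\kappa_j$, we have $P^0\sim\kappa_1\tau^{-2H_1}Q_\infty(0)$. We must show that $P_T\sim P^0$.

Fix $\eta>0$. Choose an admissible $\Psi$ with compact support, vanishing at its right endpoint, such that $\Psi(0)=1$ and $J_0(\Psi)\le(1+\eta)Q_\infty(0)$. Let $\xi^\circ$ correspond to $\psi^\circ=\Psi(\tau\,\cdot)$. Then $\|\xi^\circ\|_0^2\le(1+\eta+o(1))P^0$. Since $|\widehat\psi^\circ|\le C/\tau$ and $|\widehat u^\circ|\le C$, a bounded frequency interval contributes $O(\tau^{-2}+\eps)=o(P^0)$ to either cost of $\xi^\circ$. Hence $\limsup P_T/P^0\le1+\eta$.

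Let $\xi^*$ be the minimizer of $\|\cdot\|_0$ in the closure of the admissible set. Then $\|\xi^\circ-\xi^*\|_0^2\le(\eta+o(1))P^0$. As $\eta$ is arbitrary, $\|\xi^*\mathbf 1_{|\omega|\le A}\|_0^2=o(P^0)$ for every fixed $A$. For any admissible $\xi$, apply \eqref{uncert} to both components to get
\[
P^0=\langle\xi,\xi^*\rangle_0\le\|\xi\mathbf 1_{|\omega|>A}\|_0\sqrt{P^0}+\|\xi\|_0\,o\big(\sqrt{P^0}\big)
\le(1+o(1))\|\xi\mathbf 1_{|\omega|>A}\|_0\sqrt{P^0},
\]
uniformly in $\xi$. For large $A$ we have $\|\xi\|_f^2\ge(1-\eta)\|\xi\mathbf 1_{|\omega|>A}\|_0^2$. Therefore $\liminf P_T/P^0\ge1-\eta$, and part 2 follows.\qed

\begin{thebibliography}{99}

\bibitem{ACKM} D. Afterman, P. Chigansky, M. Kleptsyna and D. Marushkevych, \emph{Linear filtering with fractional noises: large time and small noise asymptotics}, SIAM J. Control Optim. 60 (2022), 1463--1487; arXiv:1911.10062.

\bibitem{CK18} P. Chigansky and M. Kleptsyna, \emph{Exact asymptotics in eigenproblems for fractional Brownian covariance operators}, Stochastic Process. Appl. 128 (2018), 2007--2059.

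\bibitem{CK24} P. Chigansky and M. Kleptsyna, \emph{Asymptotic analysis in problems with fractional processes}, arXiv:2409.09377.

\bibitem{CK25} P. Chigansky and M. Kleptsyna, \emph{Asymptotic analysis of the finite predictor for fractional Gaussian noise}, arXiv:2504.01562.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{IS} I. A. Ibragimov and V. N. Solev, \emph{The asymptotic behavior of the prediction error of a stationary sequence with a spectral density of special type}, Theory Probab. Appl. 13 (1968), 703--707.

\bibitem{In} A. Inoue, \emph{AR and MA representation of partial autocorrelation functions, with applications}, Probab. Theory Related Fields 140 (2008), 523--551.

\bibitem{KB} R. E. Kalman and R. S. Bucy, \emph{New results in linear filtering and prediction theory}, J. Basic Engrg. 83 (1961), 95--108.

\bibitem{KLB} M. L. Kleptsyna and A. Le Breton, \emph{Extension of the Kalman-Bucy filter to elementary linear systems with fractional Brownian noises}, Stat. Inference Stoch. Process. 5 (2002), 249--271.

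\bibitem{KMS} S. Kryhin, T. Mouzykantskii and V. Sudhir, \emph{Forecasting in the presence of scale-free noise}, arXiv:2601.22294.

\bibitem{Ku} A. Kuznetsov, \emph{On extrema of stable processes}, Ann. Probab. 39 (2011), 1027--1060.

\bibitem{KK} A. Kuznetsov and M. Kwa\'snicki, \emph{Spectral analysis of stable processes on the positive half-line}, Electron. J. Probab. 23 (2018); arXiv:1509.06435.

\bibitem{KS} H. Kwakernaak and R. Sivan, \emph{Linear Optimal Control Systems}, Wiley, 1972.

\bibitem{NVV} I. Norros, E. Valkeila and J. Virtamo, \emph{An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions}, Bernoulli 5 (1999), 571--587.

\bibitem{PT} V. Pipiras and M. S. Taqqu, \emph{Are classes of deterministic integrands for fractional Brownian motion on an interval complete?}, Bernoulli 7 (2001), 873--897.

\bibitem{Wiener} N. Wiener, \emph{Extrapolation, Interpolation, and Smoothing of Stationary Time Series}, Wiley, 1949.

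\end{thebibliography}

\end{document}
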